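\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide,hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Dc}{\mathcal{D}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Clock strategies and the persistence conjecture]{Clock strategies need not be optimal: a counterexample to the persistence conjecture in card guessing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A player guesses the cards of a shuffled deck one at a time, and learns only whether each guess is correct. The first lap of the Bernoulli clock is one way to play: guess $1$ until it appears, then $2$ until it appears, and so on. Call any strategy that changes its guess only after a correct guess a \emph{clock strategy}. The persistence conjecture, which dates from 1981, asserts that an optimal guess which turns out wrong is optimal again for the next card, so that some clock strategy is optimal. We disprove this conjecture by giving decks for which no clock strategy is optimal. It follows that the conjecture also fails at some position of the deck $1^m\cdots n^m$, for all large $m$ and $n$.
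\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\emph{Card guessing with yes/no feedback} was studied by Diaconis and Graham \cite{DG} as a model for taste tests, clinical trials and experiments in parapsychology. A deck of known composition is shuffled uniformly. The player guesses the label of each card in turn and is answered \emph{yes} or \emph{no}. A strategy is \emph{optimal} if it maximizes the expected number of correct guesses. For distinct cards it is optimal to guess $1$ until the answer is yes, then $2$ until the answer is yes, and so on \cite[Theorem 5]{DG}. For the multiset $1^m\cdots n^m$, the score of this rule was analyzed by Clifton et al.\ \cite{CDHSY}. The rule traces the first lap of the \emph{Bernoulli clock} of El Maazouz and Pitman \cite{EP}, who represent its waiting times by independent beta$(1,m)$ spacings on a circle.

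With repeated labels the optimal strategy is unknown, and it does not always guess a most likely label \cite{DG}. Recent work \cite{DGHS,DGS,Nie,Luo} bounds the optimal score without describing the strategy. The long-standing conjecture about its form goes back to Chung, Diaconis, Graham and Mallows \cite{CDGM}; see also \cite{DGH} and \cite[Section 1]{DGHS}.
\begin{quote}
\textbf{Persistence conjecture.} If label $i$ is an optimal guess and the answer is no, then $i$ is an optimal guess for the next card.
\end{quote}
A no is good news about $i$, so this is the counterpart of the stay-on-a-winner rule, proved by Berry \cite{Berry} for bandits with two independent Bernoulli arms. It agrees with the known optimal strategies for distinct cards and for two labels.

Call a strategy a \emph{clock strategy} if it repeats its guess after every no. Such a strategy moves from one occurrence of a label to the next as the Bernoulli clock does, except that each new label may depend on the past. A \emph{position} is a sequence of guesses and answers of positive probability. The conjecture implies that every deck has an optimal clock strategy.

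\begin{theorem}\label{thm:main}
There is an integer $x\ge1$ with the following property. Let $\Dc_{m,n}$ be the deck with $m+x$ copies of label $0$, with $m^5$ copies of each of the labels $1$ and $2$, and with $m$ copies of each of $n$ further labels. If $m$ is sufficiently large, and $n$ is sufficiently large in terms of $m$, then no clock strategy is optimal for $\Dc_{m,n}$.
\end{theorem}

Take an optimal strategy that repeats a wrong guess whenever it is optimal to do so. By the theorem, it reaches with positive probability a position where its last guess was wrong and repeating that guess is strictly suboptimal. So the conjecture is false, even along optimal play from the first card.

\begin{corollary}\label{cor:main}
For all sufficiently large $m$ and $n$, the deck $1^m\cdots n^m$ has a position at which some label is an optimal guess, but is not optimal after that guess is answered no.
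\end{corollary}
\begin{proof}
Fix one deck from Theorem \ref{thm:main}. If $m$ and $n$ are large, a suitable initial run of correct guesses leaves a uniformly shuffled copy of that deck.
\end{proof}

The idea of the counterexample is as follows. Labels $1$ and $2$ have been guessed wrongly many times. Each is now a gamble that is barely worth taking, and whose value decays as the deck runs out. Label $0$ is the fallback. The better label $0$ looks, the more it costs to take a gamble, and the two gambles have different cost coefficients $c_1>c_2$. Because of this difference there are positions where label $0$ is guessed in order to decide which gamble to take first. Bad news about label $0$ leads to label $1$, and good news leads to label $2$.

Section \ref{sec:linear} replaces the end of a large deck by a bandit driven by a Poisson clock. Section \ref{sec:one} values each label separately, and Section \ref{sec:adm} restricts the moves of an optimal clock strategy. In Section \ref{sec:stop} the bandit is reduced to an optimal stopping problem in which persistence fails. Section \ref{sec:proof} shows that an optimal clock strategy for $\Dc_{m,n}$ could be led into that problem. Charging each label a price for time, as in Section \ref{sec:one}, is in the spirit of Whittle's relaxation \cite{Whittle}. The self-similar solution in the appendix follows the method of Chernoff and Ray \cite{CR} and Shepp \cite{Shepp}. General facts on optimal stopping are taken from \cite{PS}.

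\section{From the deck to a Poisson clock}\label{sec:linear}

\subsection{The linear game}
Let $\Pi$ be a Poisson process of rate $1$ and put $Y_t=t-\Pi_t$. The \emph{linear game} has arms $0,1,2,\dots$. Arms $1$ and $2$ are \emph{special}, with fixed parameters $0<\theta_2<\theta_1<1$. The others are \emph{ordinary}, with $\theta_i=1$. A \emph{state} $s$ consists of a horizon $h$ and real \emph{levels} $y_i$, all but finitely many equal to $0$.

At each instant one arm $i$ is played. Its level follows the increments of $Y$, the other levels stay fixed, and reward accrues at rate $y_i/\theta_i$. Strategies are predictable and make finitely many switches. Clock strategies switch only at jumps of $\Pi$. Let $V(s)$ be the supremum of the expected reward. Arm $i$ is \emph{admissible} at $s$ if the supremum over clock strategies that begin with $i$ equals $V(s)$.

Given $i$, let $s_t$ be the state reached by playing $i$ for time $t$ without a jump. Let $s_t^-$ be $s_t$ with $y_i$ lowered by $1$. Thus, for $t\ge1$, $s_t^-$ is $s_{t-1}$ with the horizon shortened by $1$.

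\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item $V$ is nondecreasing and $(h/\theta_i)$-Lipschitz in $y_i$, and it is convex in $h$.
\item If $i$ is admissible at $s$, then for $0\le t<h$
\begin{equation}\label{eq:ray}
\frac{d}{dt}V(s_t)=V(s_t)-V(s_t^-)-\frac{y_i+t}{\theta_i}.
\end{equation}
Moreover, some optimal clock strategy selects an admissible arm at the start and after every jump.
\end{enumerate}
\end{lemma}
\begin{proof}
The dependence on $y_i$ is clear. Under any strategy $M_t=\max_i y_i(t)/\theta_i$ is a submartingale. Hence cutting off the last $t$ units of time loses at most $t\,\E M_h$. Playing the best arm for $t$ more units gains exactly $t\,\E M_h$. Applied to nearly optimal strategies, this gives midpoint convexity in $h$, hence convexity.

For (2), put $\mathcal J(s)=\int_0^he^{-t}[(y_i+t)/\theta_i+V(s_t^-)]\,dt\le V(s)$. Admissibility forces $V(s)=\mathcal J(s)$. It also forces some arm to be admissible at $s_t^-$ for almost every $t$, since up to symmetry there are finitely many arms. Comparing $\mathcal J(s)$ with the strategy that plays $i$ until time $t$ or the first jump, and optimally thereafter, gives $V(s_t)\le\mathcal J(s_t)$. So $V(s_t)=\mathcal J(s_t)$ for all $t$, and differentiation gives \eqref{eq:ray}.
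\end{proof}

\subsection{Positions in the deck}
In $\Dc_{m,n}$ we measure time in units of $n$ cards. At a position, let $h$ be the remaining time, $m_i$ the number of copies of $i$ not yet guessed correctly, and $a_i$ the number of wrong guesses of $i$. Put
\[
\ell_i=\frac1n\Big(\sum_jm_j-a_i\Big),\qquad y_i=m_i-\ell_i .
\]
For any deck and any position, \cite[Section 3.2]{DGHS} gives
\begin{equation}\label{eq:hazard}
\P(\text{the next card is }i)\le \frac{m_i}{n\ell_i}.
\end{equation}
For fixed $m$ the ratio of the two sides tends to $1$ as $n\to\infty$, uniformly over positions in which boundedly many labels have been guessed and all $\ell_j$ are bounded away from $0$. Indeed, the unfound copies of $i$ and of the guessed labels are placed independently and uniformly among their allowed places, conditionally on no two colliding. A collision has probability $O(1/n)$, even given that a specified copy of $i$ is the next card.

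From now on $m\to\infty$, and $n$ grows so fast that such errors are $o(1/m)$. Consider positions in which only labels $1$ and $2$ have been guessed. A sequence of them \emph{converges} to a state $s$ if $h$ and the $y_i$ converge to those of $s$, and $\ell_l/m\to\theta_l$ for $l=1,2$. Then $y_0\to x$ and $y_i\to0$ for $i\ge3$.

\begin{lemma}\label{lem:transfer}
Suppose positions converge to $s$, and each has an optimal continuation that is a clock strategy beginning with label $i$. Then arm $i$ is admissible at $s$.
\end{lemma}
\begin{proof}
By \eqref{eq:hazard}, every further guess succeeds with probability $O(1/n)$. So the number of further successes has uniformly exponential tails. As long as at most $m$ further labels have been guessed and at most $m$ successes have occurred, a guess of $j$ succeeds with probability
\[
\frac1n\Big(1+\frac{y_j}{\ell_j}+o(1/m)\Big).
\]
That guess raises $y_j$ by $1/n$, and lowers it by $1$ if it succeeds. Any other level changes only by $1/n$ at each success.

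Consider a clock strategy, or a strategy with a bounded number of switches. Its successes can be coupled with the jumps of $\Pi$, rounded up to multiples of $1/n$, with error probability $o(1)$. Summing the success probabilities gives
\[
m\,\big(\E[\text{further score}]-h\big)=\E\int_0^h\frac{y_{I(t)}(t)}{\theta_{I(t)}}\,dt+o(1),
\]
where $I(t)$ is the arm played in the linear game. Any strategy of the linear game with boundedly many switches can be run in the deck by rounding its switching times. So the optimal value of the left side is at least $V(s)-o(1)$. Conversely, a clock strategy in the deck gives a clock strategy in the linear game with the same first arm, and the error is uniform over such strategies.
\end{proof}

\section{The value of a single arm}\label{sec:one}

We use some classical facts about $Y$; see \cite{Feller,Kyp,Takacs}. For $u\ge0$ let $T_u=\inf\{t:u+Y_t<0\}$, and put
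\[
\rho(u)=-\E\,Y_{T_u}\in[u,u+1],\qquad f(x)=2\int_0^{x^+}\rho(u)\,du,\qquad b(t)=\E\Big[-\inf_{r\le t}Y_r\Big].
\]
The function $2\rho$ is the scale function of $Y$, and is continuous and increasing. The variable $-Y_{T_0}$ is uniform on $(0,1)$, so $\rho(0)=1/2$. The process $f(x+Y_t)-t$ is a martingale up to time $T_x$. By the ballot theorem $b'(t)=\P(T_0>t)=\E[Y_t^+]/t$. So $b$ is concave, $b'(t)\le1/(2\sqrt t)$, and $b'(t)\sim1/\sqrt{2\pi t}$. Finally
\begin{equation}\label{eq:tail}
\P(T_u>t)\le2\rho(u)\,b'(t),
\end{equation}
and the ratio of the two sides tends to $1$ as $t\to\infty$, uniformly for bounded $u$.

Suppose we play fresh ordinary arms in turn, discarding each when its level becomes negative. The reward rate is then $Y$ reflected at $0$, and the expected reward is $B(h)=\int_0^hb$. The \emph{surplus} of an arm with parameter $\theta$ over this supply of fresh arms is
\[
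G(y,h)=\sup_{\tau\le h}\E\int_0^\tau\Big(\frac{y+Y_t}{\theta}-b(h-t)\Big)dt,\qquad\text{and we put } q=\partial_hG .
\]
We write $G_i,q_i$ for arm $i$. For an ordinary arm it is optimal to stop when the level becomes negative. Comparing the reflected processes started at $x$ and at $0$ gives
\begin{equation}\label{eq:q0}
0\le q_0(x,h)=\int_0^{x^+}\P(T_u>h)\,du\le f(x)\,b'(h).
\end{equation}

For a special arm, $G$ is convex and nondecreasing in $y$. It is positive exactly when $y$ exceeds a threshold $-\beta(h)$. We call $u=y+\beta(h)$ the \emph{height} of the arm, and call the arm \emph{alive} if $u>0$. The optimal $\tau$ is the first time the arm is not alive, or $h$ if there is no such time. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:one}
Let $0<\theta<1$. For all $h$ we have $0\le\beta(h)\le\sqrt h$ and $q\ge-\sqrt h$. There are positive constants $\kappa(\theta),c(\theta),h_0,C$ such that the following hold for $h\ge h_0$.
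\begin{enumerate}
\item $\beta(h)\ge\sqrt h/C$ and $0\le\beta'(h)\le C/\sqrt h$.
\item If $u>0$, then $(1+u)/C\le q\le C(1+u)$ and $\E[b(h)-b(h-\tau)]\le C(1+u)$.
\item As $h\to\infty$, uniformly for bounded $u>0$ and bounded $x$, we have $G\asymp u\sqrt h$, $\P(\tau>h/2)\to0$, and
\[
q(y,h)-2\kappa\rho(u)\to0,\qquad \E\int_0^\tau q_0(x,h-t)\,dt-2c\,\rho(u)f(x)\to0.
\]
\item If $\theta\le1/2$ and $y\ge-2h^{1/4}$, then $G\ge c_*h^{3/2}/\theta$, where $c_*>0$ is an absolute constant.
\end{enumerate}
Moreover $c(\theta)$ is strictly increasing in $\theta$.
\end{lemma}

We write $\kappa_l,c_l$ for the constants of arm $l$, so that $c_1>c_2$.

Put $W(s)=B(h)+\sum_iG_i(y_i,h)$ and $\Cc=W-V$. While arm $i$ is played, $B+G_i$ plus the accumulated reward is a supermartingale. It is a martingale if $i$ is special and alive, or ordinary at a nonnegative level. Meanwhile the surplus of each other arm $j$ decreases at rate $q_j$. Hence every strategy satisfies
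\begin{equation}\label{eq:account}
\E[\text{reward}]\le W(s)-\E\int_0^h\sum_{j\text{ not played at time }t}q_j\big(y_j(t),h-t\big)\,dt,
\end{equation}
with equality if arms are played only in those two situations. We call the term $q_j$ the \emph{holding cost} of arm $j$.

\begin{lemma}\label{lem:cost}
\begin{enumerate}
\item Negative holding costs total at most a constant $C$. They occur only if a special arm has level above $-\sqrt{h_0}$. In particular $\Cc\ge-C$.
\item Let $h\ge h_0$, let special arm $l$ have height $u>0$, and let $l'$ be the other special arm. Suppose at most $K$ ordinary arms have positive level, and none is above $K$. Then $\Cc\le G_{l'}+C_K(1+u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma \ref{lem:one}, $q<0$ requires a remaining horizon below $h_0$ and a level above $-\sqrt{h_0}$, and then $q\ge-\sqrt{h_0}$. This gives (1).

For (2), play $l$ while it is alive. Then play each positive ordinary arm until it is negative, and then fresh arms. The holding cost of $l'$ totals $G_{l'}$, and that of $l$ totals $0$. By \eqref{eq:q0} and Lemma \ref{lem:one}(2), the ordinary arms cost $O(1+u)$ while $l$ is played. They cost $O(1)$ afterwards, by \eqref{eq:tail} and the boundedness of $\int_0^{h'}b'(t)b'(h'-t)\,dt$.
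\end{proof}

\section{Restrictions on admissible arms}\label{sec:adm}

Both lemmas of this section combine \eqref{eq:ray} with the convexity of $V$ in $h$.

\begin{lemma}\label{lem:level}
Let $h\ge9$. Suppose some arm $j$ satisfies $B(h')+G_j(y_j,h')\ge\lambda h'$ for all $h'\in[h/2,h]$. If $i\ne j$ is admissible, then $\lambda\le(y_i+2\sqrt h)/\theta_i$.
\end{lemma}
\begin{proof}
Put $\phi(t)=V(s_t)$ and
\[
\Gamma(t)=\phi(t)-\int_{t-1}^t\phi=\int_0^1(1-r)\phi'(t-r)\,dr .
\]
Let $1\le t\le1+\sqrt h$. We have $V\ge B+G_j$, and $V$ is convex in the horizon and vanishes at horizon $0$. So $V(s_{t-1})-V(s_t^-)\ge\lambda$, and \eqref{eq:ray} gives $\Gamma'(t)\ge\lambda-(y_i+t)/\theta_i$. On the other hand $0\le V(s_t)-V(s_t^-)\le h/\theta_i$, so \eqref{eq:ray} also gives $\Gamma(1+\sqrt h)-\Gamma(1)\le h/(2\theta_i)$. Integrating the first inequality and comparing proves the lemma.
\end{proof}

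\begin{lemma}\label{lem:priority}
Fix $K,\eta>0$. The following holds for all sufficiently large $h$. Suppose that
\begin{itemize}
\item a special arm $l$ has height $u\ge\eta$;
\item the other special arm has height at most $K$ and surplus at most $K(1+u)$;
\item at most $K$ ordinary arms have positive level, and none is above $K$.
\end{itemize}
Then no arm other than $l$ is admissible.
\end{lemma}
\begin{proof}
Suppose $i\ne l$ is admissible, and put $\bar u=1+u$. We choose $L$ large, then $w$ large, and then let $h\to\infty$. Constants $C$ do not depend on $L$ or $w$. Define
\[
D=V-B-G_i,\qquad\delta(t)=D(s_t),\qquad S(t)=\sum_{j\ne i}G_j(y_j,h-t),
\]
so that $\delta(t)=S(t)-\Cc(s_t)$. Arm $l$ stays alive for $t\le L+w$. So Lemma \ref{lem:one} gives $\bar u/C\le-S'(t)\le C\bar u$ in this range.

The function $B+G_i$ satisfies \eqref{eq:ray} with $\le$ in place of equality. Therefore
\begin{equation}\label{eq:delta}
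\delta'(t)\ge\delta(t)-D(s_t^-)=\Cc(s_t^-)-\Cc(s_t).
\end{equation}
With Lemma \ref{lem:cost}, this yields $\frac d{dt}\Cc(s_t)\le\Cc(s_t)+C$, and hence $-C\le\Cc(s_t)\le Ce^t\bar u$. Consequently
\begin{equation}\label{eq:deltabd}
|\delta(t)-\delta(0)|\le C\bar u\quad(t\le1),\qquad \delta(t)\le\delta(0)+C\bar u\quad(t\le L).
\end{equation}

Let $1\le t\le L$, and keep the levels of $s_{t-1}$ fixed. By convexity, the slope of $V$ over the last unit of horizon is at least its slope over the last $w$ units. Since $-C\le\Cc$ everywhere and $\Cc(s_{t-1})\le Ce^L\bar u$, the latter slope is at least that of $W$ minus $Ce^L\bar u/w$. Thus
\[
D(s_{t-1})-D(s_t^-)\ge\frac{\bar u}C-\frac{Ce^L\bar u}w-\varepsilon(t),
\]
where $\varepsilon(t)$ is the absolute difference between the averages of $b+q_i$ over those two ranges of horizons. By Lemma \ref{lem:one} and \eqref{eq:q0}, $\varepsilon$ is bounded on $[1,L]$ as $h\to\infty$. It tends to $0$ except near the single time, if any, at which a special arm $i$ crosses its threshold. So $\int_1^L\varepsilon\to0$.

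Put $\Gamma(t)=\delta(t)-\int_{t-1}^t\delta$. For large $w$, the last display and \eqref{eq:delta} give $\Gamma'\ge\bar u/C-\varepsilon$. Also $|\Gamma(1)|\le C\bar u$. But $\Gamma$ is the derivative of $\int_0^1(1-r)\delta(t-r)\,dr$. So this integral increases by at least $\bar u(L^2/C-CL)$ between $t=1$ and $t=L$. For large $L$ this contradicts \eqref{eq:deltabd}.
\end{proof}

\section{A stopping problem with two options}\label{sec:stop}

For $z=(x,v_1,v_2)$ with positive entries, let $s_h(z)$ be the following state of horizon $h$. Arm $0$ has level $x$, special arm $l$ has surplus $G_l=v_l$, and all other levels are $0$. By Lemma \ref{lem:one} the special arms have height $O(h^{-1/2})$, and
\begin{equation}\label{eq:decay}
G_l(y_l,h-t)=(v_l-\kappa_lt)^++o(1)\qquad(h\to\infty).
\end{equation}
Playing $l$ until it ceases to be alive takes a time distributed in the limit as $T_0$. It imposes on arm $0$ an expected holding cost $c_lf(x)+o(1)$.

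This suggests the following problem. Put $X_t=x+Y_t$ and $Z_t=(X_t,v_1-\kappa_1t,v_2-\kappa_2t)$, and let $J$ be the first jump time of $\Pi$. Define
\begin{align*}
\Phi_l(x,v)&=\sup_\tau\E\big(v-\kappa_l\tau-c_lf(X_\tau)\big)^+,\\
R_1(z)&=v_1^+-c_1f(x)+\E\,\Phi_2(x,v_2-\kappa_2T_0),
\end{align*}
and define $R_2$ symmetrically. Thus $R_l$ is the value of taking option $l$ now and the other option at the best later time. Finally put
\[
R=\max(R_1,R_2,0),\qquad U(z)=\sup_\tau\E R(Z_\tau),\qquad U^\circ(z)=\max\{R(z),\E\,U(Z_J)\}.
\]
These functions are continuous. In $\Phi_l$ and $U$ it is optimal to stop no later than $T_x$, and no later than the time at which the options have expired.

\subsection{Reduction to the stopping problem}

\begin{proposition}\label{prop:reduce}
Let $h\to\infty$ with $z$ in a compact subset of $(0,\infty)^3$, and write $s=s_h(z)$. Then
\[
V(s)-B(h)-G_0(x,h)\ge U(z)-o(1).
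\]
If some arm is admissible at $s$, then also $V(s)-B(h)-G_0(x,h)\le U^\circ(z)+o(1)$.
\end{proposition}
\begin{proof}
The quantity to be estimated is $v_1+v_2-\Cc(s)$.

For the lower bound, play arm $0$ according to the optimal rule for $U$. If that rule selects option $l$, play arm $l$ while it is alive. Then play arm $0$ according to the optimal rule for the other option, and play the other special arm if it is selected. Finish with arm $0$ and fresh arms. Equality holds in \eqref{eq:account}. Evaluating the holding costs by \eqref{eq:decay} and Lemma \ref{lem:one}(3) gives the bound.

For the upper bound, use the optimal clock strategy of Lemma \ref{lem:basic}(2). We first show that its negative holding costs have expectation $o(1)$. Let $\alpha_l$ be the time it spends on arm $l$. Run the same strategy with $y_l$ raised by $1$. Since $\Cc(s)\le v_1+v_2$ and $\Cc\ge-C$, we get
\[
\E\alpha_l/\theta_l\le G_l(y_l+1,h)-G_l(y_l,h)+O(1)=O(\sqrt h).
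\]
By Doob's inequality and Lemma \ref{lem:one}(1), arm $l$ reaches level $-\sqrt{h_0}$ with probability $O(h^{-1/2})$. Lemma \ref{lem:cost}(1) proves the claim. So we may bound $\Cc(s)$ below by any part of the holding cost, up to $o(1)$.

Put $t_1=\max_lv_l/\kappa_l$ and fix a small $\eta>0$. Let $\mathcal B$ be the event that before time $t_1$ there are more than $1/\eta$ jumps, or that a jump of a special arm lands within $2\eta$ of its initial level. Then $\P(\mathcal B)=O(\eta)$ for every strategy. At each jump before $t_1$, until $\mathcal B$ occurs, each special arm is either unplayed, or not alive, or of height at least $\eta$. By induction and Lemma \ref{lem:priority}, at most one has height at least $\eta$, and then that arm is selected.

Let $\tau_l$ be the first time arm $l$ is played. Its holding cost before $\tau_l\wedge t_1$ is $v_l-(v_l-\kappa_l\tau_l)^++o(1)$. Suppose $\tau_l<t_1$ and $\mathcal B$ has not yet occurred. With probability $e^{-2\eta}$ there is no jump in the next $2\eta$ units of time, and arm $l$ reaches height $2\eta-o(1)$. By Lemma \ref{lem:priority} it is then played until its height falls below $\eta$, or until the remaining horizon is below a constant. By Lemma \ref{lem:one}(3), the expected holding cost of arm $0$ during this run is at least $c_lf(y_0(\tau_l))-o(1)$. Since $y_0(\tau_l)\le x+t_1$, we conclude that
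\[
v_1+v_2-\Cc(s)\le\E\sum_{l=1,2}1[\tau_l<t_1]\Big((v_l-\kappa_l\tau_l)^+-c_lf(y_0(\tau_l))\Big)+O(\eta)+o(1).
\]

Say $\tau_1<\tau_2$. Outside $\mathcal B$, arm $1$ is played without interruption until time $t_1$ or until it falls below its initial level. The latter takes a time distributed as $T_0$, independent of the history up to $\tau_1$. After that, the term $l=2$ is bounded in conditional expectation by $\Phi_2$, because time spent on arms other than $0$ only lowers it. Hence the expectation in the display is at most $\E R(Z_\sigma)+O(\eta)$, where $\sigma$ is the time spent on arm $0$ before $\tau_1\wedge\tau_2$. For a clock strategy, either $\sigma=0$ or $\sigma$ is at least the first jump time of arm $0$ on its own clock. The choice between these cases is made before arm $0$ is observed. So $\E R(Z_\sigma)\le U^\circ(z)$. Let $h\to\infty$ and then $\eta\to0$.
\end{proof}

\subsection{One option}
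Fix $l$ and drop it from the notation. Put $d=\kappa+c$ and
\[
\Psi(x,v)=\Phi(x,v)-\big(v-cf(x)\big),\qquad H(x,v)=\Phi(x,v)-\E\,\Phi(x,v-\kappa T_0).
\]
Here $\Psi\ge0$ is the loss from taking the option now. The quantity $H\ge0$ is the loss from delaying it while the other option is taken.

\begin{lemma}\label{lem:option}
Let $x,x'\ge1$.
\begin{enumerate}
\item $\Psi$ is nondecreasing in $x\ge0$, and is nonincreasing and $1$-Lipschitz in $v$.
\item $|H(x,v)-H(x',v')|\le C\big(|v-v'|+|f(x)-f(x')|\big)^{1/2}$.
\item If $\Psi(x,v)>0$, then $H\le c(x+1)$. If $\Psi(x,v)=0$, then $H\ge cx-C\sqrt x$. The second case holds for all sufficiently large $v$.
\item Let $v>0$ and $\Psi(x,v)>0$, and put $a=\sup\{y:\Psi(y,v)=0\}$. Then $\Psi(x,v)\ge c(x-a)^2/4$, and
\[
\Psi(x-r,v)\le\Big(1-\frac r{x-a+1}\Big)\Psi(x,v)\qquad(0\le r\le x-a).
\]
\item $\E\,\Phi(X_\sigma,v-\kappa\sigma)\ge\Phi(x,v)-d\,\E\sigma$ for every bounded stopping time $\sigma$.
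\end{enumerate}
\end{lemma}
\begin{proof}
Clearly $\Phi$ is nonincreasing in $x$, and nondecreasing and $1$-Lipschitz in $v$. For $0\le x<x'$, use at $x'$ the optimal rule for $x$. The martingale property of $f(X_t)-t$ gives $\Phi(x,v)-\Phi(x',v)\le c(f(x')-f(x))$. This proves (1). It also proves (2), because $0\le\Phi(x,v)-\Phi(x,v-\kappa t)\le\kappa t$ and $\E\min(\kappa T_0,D)\le C\sqrt D$.

The bounded process $\Phi(X_t,v-\kappa t)$ is a supermartingale, and it is a martingale until $\Psi$ vanishes. Stop it at $T_0$, when $X$ first falls below $x$, and put $\xi=-Y_{T_0}$. This gives
\[
H(x,v)\ge\E\big[\Phi(x-\xi,v-\kappa T_0)-\Phi(x,v-\kappa T_0)\big].
\]
By (1), equality holds if $\Psi(x,v)>0$. The bracket lies between $0$ and $c(f(x)-f(x-\xi))$, and $\E[f(x)-f(x-\xi)]\in[x-1,x+1]$. If $\Psi(x,v)=0$, then by (1) the bracket is within $\kappa T_0$ of its upper bound. This gives both estimates in (3). Finally $H\ge\E\min(v,\kappa T_0)-cf(x)\to\infty$ as $v\to\infty$, so eventually $\Psi=0$.

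For (4), note that $a\ge0$. Start $X$ at $y\in(a,x)$ and let $\sigma$ be its exit time from $(a,x)$. By (1), $\Psi>0$ before $\sigma$. So $\Phi(y,v)=\E\Phi(X_\sigma,v-\kappa\sigma)\le\E\Phi(X_\sigma,v)$, that is,
\[
0\le\Psi(y,v)\le\P(X_\sigma=x)\,\Psi(x,v)-c\,\E\sigma .
\]
Optional stopping gives $\P(X_\sigma=x)\le(y-a+1)/(x-a+1)$ and $\E\sigma\ge(y-a)(x-y)$. Both claims follow.

For (5), the payoff $(v-\kappa t-cf(X_t))^+$ plus $dt$ is a submartingale. Compare the optimal time $\tau$ with $\tau\vee\sigma$.
\end{proof}

\subsection{Failure of persistence}

\begin{proposition}\label{prop:fail}
For every $A>0$ there are an integer $x\ge1$ and $v_1,v_2>0$ such that $U(z)>U^\circ(z)$ whenever $z=(x,v_1,v)$ and $v_2\le v\le v_2+A$.
\end{proposition}
\begin{proof}
We have $U\le\Phi_1+\Phi_2$, since the right side is a supermartingale that dominates $R$. When both values $v_l$ are positive,
\begin{equation}\label{eq:order}
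\Phi_1+\Phi_2-R_1=\Psi_1+H_2,\qquad\Phi_1+\Phi_2-R_2=\Psi_2+H_1 .
\end{equation}

\emph{Choice of the state.} Fix a small $\eta>0$ and let $x$ be a large integer. Let $v^*$ be the least $v$ with $\Psi_2((1+\eta)x,v)=0$, and put $v_2=v^*+\eta x^2$. By Lemma \ref{lem:option}(2) and (3),
\[
H_2(x,v_2)\le c_2x+C\sqrt\eta\,x+O(1).
\]
Since $c_1>c_2$, we can fix $\eta$ so that $H_2(x,v_2)=(c_1-\gamma)x$ with $(c_1-c_2)/2\le\gamma\le c_1$. By continuity, choose $v_1$ with $\Psi_1(x,v_1)=\gamma x$. Then $v_1\ge c_1x^2/2$. The point $a$ of Lemma \ref{lem:option}(4), for option $1$, satisfies $x-a\le C\sqrt x$. Parts (2) and (3) of that lemma then give $H_1(x,v_1)=c_1x+o(x)$.

\emph{Stopping at $z$ is strictly suboptimal.} Let $r=\epsilon\sqrt x$ with $\epsilon$ small. Let $\sigma$ be the exit time of $X$ from $(x-r,x+r)$, truncated at time $x$. For large $x$ we have $\E\sigma\le2\epsilon^2x$, and $X$ exits downwards with probability at least $1/4$. Up to time $\sigma$ we have $\Psi_2=0$, and $H_1,H_2$ differ by $o(x)$ from their values at $(x,v_1,v_2)$. So \eqref{eq:order} gives
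\[
\Phi_1+\Phi_2-R=c_1x-(\gamma x-\Psi_1)^++o(x).
\]
At time $0$ the positive part is zero. After a downward exit it is at least $\epsilon x/C-\kappa_1\sigma$, by Lemma \ref{lem:option}(1) and (4). Using part (5), we obtain
\[
\E R(Z_\sigma)-R(z)\ge\epsilon x/C-C\epsilon^2x-o(x).
\]
This is positive for $\epsilon$ small and $x$ large. So $U(z)>R(z)$.

\emph{After a long run without jumps, stopping is strictly optimal.} Let $z'$ be the state reached from $z$ after time $t=\eta x/2$ without a jump. Start $Z$ at $z'$. Let $\zeta$ be the exit time of $X$ from $(x+\eta x/4,x+3\eta x/4)$, truncated at time $\eta'x^2$. Choose $\eta'>0$, independent of $x$, so small that up to and including time $\zeta$ the first option has positive value and the second has value at least $v^*$. Throughout this period
\[
\Psi_2=0,\qquad\Psi_1\ge c_1(\eta x/4-1)^2/4>3c_1x\ge H_1 .
\]
By \eqref{eq:order}, $R=R_2$ and $U\le R_2+3c_1x$ there. Moreover $R_2(Z_r)+d_2r$ is a supermartingale for $r\le\zeta$.

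Let $\tau\ge J$ be a stopping time and put $\sigma=\tau\wedge\zeta$. By Chebyshev's and Markov's inequalities, $\P(\sigma=\zeta)\le C_\eta\,\E\sigma/x^2$. Also $\E\sigma\ge\E\min(J,1)\ge1/2$. Hence, for large $x$,
\[
\E R(Z_\tau)\le R(z')-d_2\,\E\sigma+3c_1x\,\P(\sigma=\zeta)\le R(z')-d_2/4 .
\]
Therefore $U(z')>\E_{z'}U(Z_J)$. Starting again from $z$,
\[
U(z)\ge\E_z[U(Z_J);J\le t]+e^{-t}U(z')>\E_zU(Z_J).
\]
Together with $U(z)>R(z)$, this proves the proposition.
\end{proof}

Propositions \ref{prop:reduce} and \ref{prop:fail}, with the continuity of $U$ and $U^\circ$, give the following.

\begin{corollary}\label{cor:none}
With $x,v_1,v_2$ as in Proposition \ref{prop:fail}, for all sufficiently large $h$ and all $v\in[v_2,v_2+A]$, no arm is admissible at $s_h(x,v_1,v)$.
\end{corollary}

\section{Leading an optimal clock strategy to a contradiction}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
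Take $\theta_2=\min(1/4,c_*/50)$, $\theta_1=1-\theta_2$ and $A=4\kappa_2$. Let $x,v_1,v_2$ be given by Proposition \ref{prop:fail}, and let $h_1$ be a sufficiently large constant. Suppose there is an optimal clock strategy $\pi$ for a sequence of decks $\Dc_{m,n}$, with $m\to\infty$ and $n$ growing as in Section \ref{sec:linear}. We may take $\pi$ deterministic.

We prescribe answers to the guesses of $\pi$. Each has positive probability, by the asymptotic equality in \eqref{eq:hazard}. So $\pi$ is optimal from every position that we reach. We prescribe at most $2m^5$ answers yes, and these take negligible time. Statements below hold for all late decks of the sequence.

\emph{Step 1: the two large labels.} Suppose one of the labels $1,2$ is still unguessed, and no label has more than $(1-\theta_2)mn$ wrong guesses. We claim that $\pi$ does not guess a label $i$ with $m_i\le2m$.

If it does, answer no until the remaining time is $\epsilon=1/m$. Put $\lambda=\max_{j\ne i}m_j/\ell_j\ge m^4/2$. Always guessing a maximizing label earns $\lambda\epsilon(1-o(1/m))$. But $\pi$ stays with $i$ until it appears, which by exchangeability takes expected time at least $\epsilon/(2m+1)$. By \eqref{eq:hazard}, $\pi$ earns at most
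\[
2m+\lambda\epsilon\big(1+O(m^{-2})\big)\Big(1-\frac1{2m+1}\Big).
\]
This is smaller, which proves the claim.

So the first guess is a large label, say $2$. Answer no for time $(1-\theta_2)m$. Then answer yes as long as $\pi$ guesses $2$. By the claim, $\pi$ switches to label $1$, and does so with $m_2\ge2m$. Answer no until the remaining time is $h_1$. Now $\ell_l/m\to\theta_l$ and $y_l\to\infty$ for $l=1,2$.

\emph{Step 2: passing to the linear game.} Suppose that from here on $\pi$ guesses $i$ with remaining time $h$. If all later answers are no, it guesses $i$ for the last card, so $i$ is then a most likely label. Thus $m_i/(\ell_i-h)\ge m_j/\ell_j-o(1/m)$ for all $j$. This gives $y_j\le C(y_i^++h_1)$.

All levels will be bounded below by construction. So if $\pi$ guesses a label whose level stays bounded as $m\to\infty$, a subsequence of the positions converges. By Lemma \ref{lem:transfer} that label is admissible in the limit. Hence we may apply Lemmas \ref{lem:level} and \ref{lem:priority} to such guesses.

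\emph{Step 3: lowering label $2$.} Answer yes to every guess until $y_2<-h_1^{1/4}$. During this period, Lemma \ref{lem:one}(4) shows that the hypothesis of Lemma \ref{lem:level} holds with $j=2$ and $\lambda=35\sqrt{h_1}$. Since $\theta_i\ge1/2$ for $i\ne2$, the strategy guesses no label $i\ne2$ with $y_i\le10\sqrt{h_1}$. So only labels $1$ and $2$ are guessed, and at the end $y_1\ge9\sqrt{h_1}$.

Continue to answer yes as long as $\pi$ guesses $2$. Lemma \ref{lem:level}, with $j=1$ and $\lambda=9\sqrt{h_1}$, shows that no ordinary label is guessed. By Lemma \ref{lem:priority}, label $2$ is not guessed at height at most $2$, since its surplus would then be $O(\sqrt{h_1})$. So $\pi$ switches to label $1$. At that moment $y_2<-h_1^{1/4}$, and label $2$ has height at least $1$.

\emph{Step 4: setting the two surpluses.} The function $h\mapsto G_2(y_2,h)$ vanishes for $h\le\sqrt{h_1}$, and exceeds $v_2+A$ at $h=h_1$. Its slope is at most $2\kappa_2$ wherever its value is at most $v_2+A$. So its values lie in $[v_2,v_2+A]$ on some interval of length $2$ inside $[\sqrt{h_1},h_1]$.

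Define $y^*(h)$ by $G_1(y^*(h),h)=v_1$. This continuous function varies by less than $1/2$ on the interval, by Lemma \ref{lem:one}. So the interval contains an $h$ for which $y_1+h_1-h-y^*(h)$ is an integer, necessarily positive. Answer no for time $h_1-h$. Then answer yes until $y_1=y^*(h)+o(1)$. Before each of these last answers label $1$ has height at least $1$, so by Lemma \ref{lem:priority} the guess is indeed label $1$.

Along a subsequence, the resulting positions converge to $s_h(x,v_1,v)$ with $h\ge\sqrt{h_1}$ and $v\in[v_2,v_2+A]$. By Lemma \ref{lem:transfer} some arm is admissible there. This contradicts Corollary \ref{cor:none}.
\end{proof}

\begin{remark}
The proof takes several limits in succession and gives no explicit deck size. The position in Corollary \ref{cor:main} begins with correct guesses that we do not claim to be optimal. So the following question remains open.
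\end{remark}

\begin{question}
Is there a deck $1^m\cdots n^m$ for which no clock strategy is optimal from the first card? How small can a counterexample to the persistence conjecture be?
\end{question}

\appendix
\section{Proof of Lemma \ref{lem:one}}\label{app}

Put $g=\theta G$ and $y_t=y+Y_t$, and let $\tau$ be the optimal stopping time.

\subsection{Bounds on the threshold}
Stopping at $T_y\wedge h$ shows that $G\ge G_0>0$ for $y>0$, so $\beta\ge0$. The function $\bar g=\sqrt h\,((y+\sqrt h)^+)^2$ satisfies
\[
\partial_y\bar g+\bar g(y-1,h)-\bar g(y,h)-\partial_h\bar g+y\le0 .
\]
Hence $g\le\bar g$ and $\beta\le\sqrt h$.

The function $g$ is locally Lipschitz. Using the same rule $\tau$ at nearby points shows that, wherever the derivatives exist,
\begin{equation}\label{eq:deriv}
\partial_yg=\E\tau,\qquad\theta q=\partial_hg=\E\,y_\tau^+-\theta\,\E[b(h)-b(h-\tau)] .
\end{equation}
We take the last expression as the definition of $\theta q$ at all points. In particular $q\ge-\sqrt h$.

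Let the arm be alive. Since $y_t$ is a martingale, $\E[\tau y_\tau]=\E\int_0^\tau y_t\,dt\le g+\sqrt h\,\E\tau$. Convexity gives $g\le(y+\sqrt h)\,\E\tau$. Also $y_\tau\ge-\sqrt h-1$, and $y_\tau\le0$ unless $\tau=h$. Therefore
\[
h\,\E\,y_\tau^+\le(y+3\sqrt h+1)\,\E\tau .
\]
By concavity, $b(h)-b(h-\tau)\le\tau/\sqrt h$. So $|\partial_hg|\le4\,\partial_yg/\sqrt h$ almost everywhere on $\{y\le0,\ h\ge1\}$. It follows that
\begin{equation}\label{eq:lip}
|\beta(h)-\beta(h')|\le8\,|\sqrt h-\sqrt{h'}|\qquad(h,h'\ge1).
\end{equation}

\subsection{The Brownian limit}
Let $\xi$ be standard normal. Put $I_0(z)=\P(\xi>z)$ and $I_k(z)=\E[((\xi-z)^+)^k]/k!$, so that $I_k'=-I_{k-1}$. Each $h^{k/2}I_k(y/\sqrt h)$ solves the heat equation. The function
\[
\beta\mapsto I_3(-\beta)/I_2(-\beta)-\beta
\]
has derivative $-I_1I_3/I_2^2<0$, and decreases from $\frac23\sqrt{2/\pi}$ to $-\infty$ on $[0,\infty)$. So it equals $\frac23\theta\sqrt{2/\pi}$ at a unique $\beta_*>0$, which is strictly decreasing in $\theta$. Put
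\[
F(z)=z-\tfrac23\theta\sqrt{2/\pi}+\frac{I_3(z)}{I_2(-\beta_*)}\quad(z\ge-\beta_*),\qquad F(z)=0\quad(z<-\beta_*).
\]
Then $F$ is $C^1$, convex and nonnegative. Consider the problem defining $g$, with Brownian motion in place of $Y$ and $\sqrt{2t/\pi}$ in place of $b(t)$. By It\^o's formula its value is $h^{3/2}F(y/\sqrt h)$, and its threshold is $-\beta_*\sqrt h$.

Restricting stopping times to a fine grid and applying the central limit theorem gives $h^{-3/2}g(z\sqrt h,h)\to F(z)$, locally uniformly. Since $g$ is decreasing in $\theta$ and $F(0)>0$, this proves (4). It also gives $\liminf\beta(h)/\sqrt h\ge\beta_*$.

By \eqref{eq:lip} and Donsker's theorem, $\E\tau$ is at least a positive multiple of $h$ at heights at least $\eta\sqrt h$. So $g$ is at least a positive multiple of $h^{3/2}$ at height $2\eta\sqrt h$. As $F(-\beta_*)=0$ and $\eta$ is arbitrary, we get $\beta(h)/\sqrt h\to\beta_*$.

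Put $\lambda(y,h)=\E[\sqrt h-\sqrt{h-\tau}]$. By Donsker's theorem and \eqref{eq:deriv}, locally uniformly for $z=y/\sqrt h>-\beta_*$,
\begin{equation}\label{eq:macro}
\frac{\theta q}{\sqrt h}\to Q(z)=\tfrac32F(z)-\tfrac12zF'(z),\qquad\frac\lambda{\sqrt h}\to\Lambda(z)=1-\frac{I_1(z)}{I_1(-\beta_*)} .
\end{equation}
Both limits vanish at $-\beta_*$. On $[-\beta_*,\infty)$ the function $F'$ is increasing and concave, so $2Q'=2F'-zF''>0$ there. Define
\[
\kappa=\frac{Q'(-\beta_*)}{2\theta}>0,\qquad c=\frac{\Lambda'(-\beta_*)}{\sqrt{2\pi}}=\frac{1}{\sqrt{2\pi}}\,\frac{I_0(-\beta_*)}{I_1(-\beta_*)} .
\]
The mean excess $I_1(z)/I_0(z)=\E[\xi-z\mid\xi>z]$ is strictly decreasing in $z$. So $c$ is strictly decreasing in $\beta_*$, and strictly increasing in $\theta$.

\subsection{Small heights}
Fix a small $\eta>0$ and let $0<u\le\eta\sqrt h$. Let $u_t=y_t+\beta(h-t)$ be the height at time $t$. Let $S$ be its exit time from $(0,\eta\sqrt h)$, truncated at $h/2$. By \eqref{eq:lip}, $u_t$ is $u+Y_t$ plus a drift of size $O(h^{-1/2})$. It has no upward jumps.

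Before time $S$ the process $(u_t+1)^2$ has drift at least $1/2$. Since $0\le u_S+1\le\eta\sqrt h+1$, optional stopping gives
\[
\tfrac12\E S\le(\eta\sqrt h+1)\big(u+1+C\,\E S/\sqrt h\big).
\]
Thus $\E S\le C\eta\sqrt h\,(1+u)$, and $\P(S=h/2)\le C\eta(1+u)/\sqrt h$. It follows that $\E u_S=u+O(\eta(1+u))$.

The mean undershoot of $u_S$ below $0$ lies in $[0,1]$. It differs by $o(1)$ from $\rho(u)-u$, uniformly for bounded $u$. Therefore, uniformly for $0<u\le\eta\sqrt h$,
\[
\eta\sqrt h\;\P(u_S=\eta\sqrt h)=\rho(u)\big(1+O(\eta)+o(1)\big).
\]
Apply the Markov property at $S$ to \eqref{eq:deriv} and to $\lambda$. The period before $S$ and the event $S=h/2$ each contribute $O(\eta(1+u))$. A downward exit contributes nothing further. After an upward exit, \eqref{eq:macro} gives the values $\eta\sqrt h\,(Q'(-\beta_*)+O(\eta)+o(1))$ and $\eta\sqrt h\,(\Lambda'(-\beta_*)+O(\eta)+o(1))$. Hence
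\begin{equation}\label{eq:micro}
q=\rho(u)\big(2\kappa+O(\eta)+o(1)\big),\qquad\lambda=\rho(u)\big(\sqrt{2\pi}\,c+O(\eta)+o(1)\big).
\end{equation}

\subsection{Conclusion}
We have $q\asymp1+u$ for all $u>0$ and large $h$. This follows from \eqref{eq:micro} for $u\le\eta\sqrt h$, and from \eqref{eq:macro} for larger heights with $y\le2\sqrt h$. For $y\ge2\sqrt h$ it follows from \eqref{eq:deriv} and $y\le\E y_\tau^+\le y+\sqrt h+1$. Also $\E[b(h)-b(h-\tau)]\le\lambda\le C(1+u)$. This proves (2). Since $q\ge0$, the function $\beta$ is nondecreasing for large $h$, which completes the proof of (1).

Finally let $u$ be bounded. Then $\E\tau\asymp\sqrt h\,\lambda\asymp\sqrt h$. So $G\asymp u\sqrt h$ and $\P(\tau>h/2)=O(h^{-1/2})$. Letting $\eta\to0$ in \eqref{eq:micro} gives the limit of $q$. By \eqref{eq:tail} and \eqref{eq:q0}, $q_0(x,h')\sim f(x)/\sqrt{2\pi h'}$ as $h'\to\infty$. Remaining horizons below $\sqrt h$ contribute $O(h^{-1/4})$ to the expected integral of $q_0$. Therefore
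\[
\E\int_0^\tau q_0(x,h-t)\,dt=\sqrt{2/\pi}\,f(x)\,\lambda+o(1)=2c\,\rho(u)f(x)+o(1),
\]
which proves (3). \qed

\begin{thebibliography}{99}
\bibitem{Berry} D. A. Berry, A Bernoulli two-armed bandit, \emph{Ann. Math. Statist.} 43 (1972), 871--897.
\bibitem{CR} H. Chernoff and S. N. Ray, A Bayes sequential sampling inspection plan, \emph{Ann. Math. Statist.} 36 (1965), 1387--1407.
\bibitem{CDGM} F. R. K. Chung, P. Diaconis, R. L. Graham and C. L. Mallows, On the permanents of complements of the direct sum of identity matrices, \emph{Adv. in Appl. Math.} 2 (1981), 121--137.
\bibitem{CDHSY} A. Clifton, B. Deb, Y. Huang, S. Spiro and S. Yoo, Continuously increasing subsequences of random multiset permutations, arXiv:2110.10315.
\bibitem{DG} P. Diaconis and R. Graham, The analysis of sequential experiments with feedback to subjects, \emph{Ann. Statist.} 9 (1981), 3--23.
\bibitem{DGHS} P. Diaconis, R. Graham, X. He and S. Spiro, Card guessing with partial feedback, arXiv:2010.05059.
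\bibitem{DGH} P. Diaconis, R. Graham and S. P. Holmes, Statistical problems involving permutations with restricted positions, \emph{IMS Lecture Notes Monogr. Ser.} 36 (2001), 195--222.
\bibitem{DGS} P. Diaconis, R. Graham and S. Spiro, Guessing about guessing: practical strategies for card guessing with feedback, arXiv:2012.04019.
\bibitem{EP} Y. El Maazouz and J. Pitman, The Bernoulli clock: probabilistic and combinatorial interpretations of the Bernoulli polynomials by circular convolution, arXiv:2210.02027.
\bibitem{Feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications, Vol. II}, 2nd ed., Wiley, 1971.
\bibitem{Kyp} A. E. Kyprianou, \emph{Fluctuations of L\'evy Processes with Applications}, 2nd ed., Springer, 2014.
\bibitem{Luo} C. Luo, Extremal expectations in card guessing with partial feedback: proofs of two conjectures of Diaconis--Graham--Spiro, arXiv:2609.25062.
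\bibitem{Nie} Z. Nie, The number of correct guesses with partial feedback, arXiv:2212.08113.
\bibitem{PS} G. Peskir and A. Shiryaev, \emph{Optimal Stopping and Free-Boundary Problems}, Birkh\"auser, 2006.
\bibitem{Shepp} L. A. Shepp, Explicit solutions to some problems of optimal stopping, \emph{Ann. Math. Statist.} 40 (1969), 993--1010.
\bibitem{Takacs} L. Tak\'acs, \emph{Combinatorial Methods in the Theory of Stochastic Processes}, Wiley, 1967.
\bibitem{Whittle} P. Whittle, Restless bandits: activity allocation in a changing world, \emph{J. Appl. Probab.} 25A (1988), 287--298.
\end{thebibliography}

\end{document}
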